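\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand{\tww}{\mathrm{tww}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Asymptotically Sharp Bounds for the Twin-width of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Twin-width is a graph parameter due to Bonnet, Kim, Thomass\'e, and Watrigant.
We determine the twin-width of the random graph $G(n,p)$ asymptotically whenever $p\leq1/2$ and $np/\ln n\to\infty$. It is $(1+o(1))\tau(p)n$, where $\tau(p)$ is the optimum of an explicit finite linear program.
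The function $\tau$ is strictly increasing, which answers a question of Ahn, Chakraborti, Hendrey, Kim, and Oum. It has infinitely many phase transitions, and it is asymptotic to $\kappa\sqrt p$ for a constant $\kappa$ as $p\to0$.
We also prove that random graphs are extremal: in the same range, the largest twin-width of an $n$-vertex graph of maximum degree at most $pn$ is $(1+o(1))\tau(p)n$.
Finally, for large $m$, the largest twin-width of an $m$-edge graph lies between $1.205\sqrt m$ and $(1+o(1))\sqrt{2m}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{twin-width} $\tww(G)$ of a graph $G$ was defined by Bonnet, Kim, Thomass\'e, and Watrigant~\cite{tww1}.
One merges sets of vertices two at a time, starting from singletons and ending with a single set, and asks that at all times each set be fully adjacent or fully nonadjacent to all but a few of the others (see Section~\ref{subsec:twin}).
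Classes of bounded rank-width and proper minor-closed classes have bounded twin-width, and first-order model checking takes linear time once a merging order of bounded width is given~\cite{tww1}.

Ahn, Hendrey, Kim, and Oum~\cite{AHKO} began the study of the extremal and typical values of twin-width.
They proved that it is at most $(1/2+o(1))n$ for $n$-vertex graphs and at most $(1+o(1))\sqrt{3m}$ for $m$-edge graphs.
By examining the first merge, they also obtained a lower bound of about $2p(1-p)n$ for the Erd\H{o}s--R\'enyi random graph $G(n,p)$.
Complementation preserves twin-width, so we only consider $p\leq1/2$.

Ahn, Chakraborti, Hendrey, Kim, and Oum~\cite{ACHKO} found that this lower bound is not the whole story.
There is a number $p^*\in(0.4012,0.4013)$ such that, asymptotically almost surely, $\tww(G(n,p))=(2p(1-p)+o(1))n$ for constant $p\in(p^*,1/2]$, while the twin-width is larger by a linear term for constant $p\in(0,p^*)$.
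They also showed that its order of magnitude is $n\sqrt p$ when $p\geq(726\ln n)/n$.
Hendrey, Norin, Steiner, and Turcotte~\cite{HNST} determined the exponent of $n$ for sparser random graphs.
To our knowledge, the leading term of $\tww(G(n,p))$ has not been determined for any constant $p\in(0,p^*)$, and even its monotonicity in $p$ was left open in~\cite{ACHKO}.

We determine the leading term whenever $np/\ln n\to\infty$.
To describe it, let
\[
w_p(k):=1-p^k-(1-p)^k .
\]
In $G(n,p)$, two disjoint sets of sizes $a$ and $b$ have both an edge and a non-edge between them with probability $w_p(ab)$.
For an integer $L\geq2$, an \emph{$L$-schedule} on a nonempty finite set $X$ is a sequence $\Pi=(\Pi_2,\ldots,\Pi_L)$ of partitions of $X$ such that each refines the next and every part of $\Pi_k$ has fewer than $k$ elements.
Its \emph{$k$-th load} is
\[
\ell_{p,k}(\Pi):=\frac1{\abs X}\sum_{B\in\Pi_k}w_p(k\abs B).
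\]
One should think of $\Pi_k$ as the partition just before the first set of size at least $k$ is formed, and of the load as the price of forming a set of size $k$ at that moment.
Define
\[
\tau_L(p):=\inf_{\Pi}\max_{2\leq k\leq L}\ell_{p,k}(\Pi)
\qquad\text{and}\qquad
\tau(p):=\sup_{L\geq2}\tau_L(p),
\]
where the infimum is over all $L$-schedules on all nonempty finite sets.
Our first result identifies $\tau(p)n$ as the twin-width of the random graph.

\begin{restatable}{THM}{thmrandom}\label{thm:random}
There is an absolute constant $C$ such that if $p:=p(n)$ satisfies $(\ln n)/n\leq p\leq1/2$, then asymptotically almost surely
\[
\left|\frac{\tww(G(n,p))}{\tau(p)n}-1\right|\leq C\left(\frac{\ln n}{np}\right)^{1/3}.
\]
\end{restatable}

The upper bound is attained by a sequence of merges that depends only on $n$ and $p$, so inspecting the graph gives no advantage to first order.
The range $np/\ln n\to\infty$ is optimal up to a factor of $\ln\ln n$, because the twin-width is $o(n\sqrt p)$ when $2\leq np=o(\ln n/\ln\ln n)$~\cite{HNST}.

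Our second result describes the function $\tau$.

\begin{restatable}{THM}{thmtau}\label{thm:tau}
The function $\tau$ has the following properties on $(0,1/2]$.
\begin{enumerate}[(1)]
\item If $L\geq6/\sqrt p$, then $\tau(p)=\tau_L(p)$, and this is the optimum of a finite linear program.
\item It is continuous and strictly increasing.
\item If $1/6\leq p\leq1/2$, then, writing $w_k$ for $w_p(k)$,
\[
\tau(p)=\max\left\{2p(1-p),\ \frac{(w_3+w_6)w_8-w_6w_{12}}{2w_3-w_6+3w_8-2w_{12}}\right\}.
\]
\item There is a constant $\kappa\in(0.63,0.74)$ such that $\tau(p)=\kappa\sqrt p+O(p)$.
\item For every $p_0\in(0,1/2)$, the interval $[p_0,1/2]$ splits into finitely many intervals on each of which $\tau$ is a rational function. However, $\tau$ fails to be analytic at infinitely many points of $(0,1/2)$.
\end{enumerate}
\end{restatable}

By Theorem~\ref{thm:random} and property (2), for constants $0<p_1<p_2\leq1/2$ we have $\tww(G(n,p_1))<\tww(G(n,p_2))$ asymptotically almost surely. This answers the question from~\cite{ACHKO}.
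The threshold $p^*$ is the point at which the two expressions in (3) cross, and by (5) it is only the first of infinitely many phase transitions.

Our third result shows that no graph with comparable degrees is asymptotically harder to contract than the random graph.

\begin{restatable}{THM}{thmdegree}\label{thm:degree}
For every $\eps>0$ there is $\Delta_0$ such that, whenever $\Delta_0\leq\Delta\leq n/2$, every $n$-vertex graph $G$ of maximum degree at most $\Delta$ satisfies
\[
\tww(G)\leq(1+\eps)\,\tau(\Delta/n)\,n .
\]
If moreover $\Delta/\ln n\to\infty$, then the largest twin-width of such a graph is $(1+o(1))\tau(\Delta/n)n$.
\end{restatable}

For example, the largest twin-width is $(\kappa+o(1))\sqrt{\Delta n}$ when $\Delta/\ln n\to\infty$ and $\Delta=o(n)$.

Our last result concerns the best constant in the bound in terms of the number of edges.
The authors of~\cite{AHKO} asked for this constant and placed it between $4\sqrt6/9\approx1.089$ and $\sqrt3\approx1.732$.
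We improve both ends.

\begin{restatable}{THM}{thmedges}\label{thm:edges}
For all sufficiently large $m$,
\[
1.205\sqrt m<\max\{\tww(G):\abs{E(G)}=m\}\leq(1+o(1))\sqrt{2m}.
\]
\end{restatable}

The upper bound extends to all graphs the leading term of the bound $\sqrt{2dn}+2d$ of Heinrich, Ihringer, Ra{\ss}mann, and Volk~\cite{HIRV} for $d$-degenerate graphs on $n$ vertices.
We do not determine the exact constant in Theorem~\ref{thm:edges}.
We also have no closed form for $\kappa$, although~\eqref{eq:kappa} below allows it to be computed to any precision.

Several ingredients come from earlier work.
The contraction sequence in~\cite{ACHKO}, which forms pairs, then triples, and then quadruples, corresponds to a $4$-schedule. The lower bounds there already use union bounds over all sequences of partitions.
The new points in Theorem~\ref{thm:random} are that one linear program captures the trade-off between all part sizes, and that every contraction sequence can be trimmed to a feasible solution of it.
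For Theorem~\ref{thm:degree}, we combine Ramsey's theorem with the convexity argument of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}.
For Theorem~\ref{thm:edges}, we start from the idea in~\cite{AHKO} of packing vertices into sets of bounded degree sum while putting one vertex aside for each set.

The rest of the paper is arranged as follows.
Section~\ref{sec:prelim} collects definitions and tools.
Section~\ref{sec:lp} studies the linear program and proves Theorem~\ref{thm:tau}.
Theorems~\ref{thm:random}, \ref{thm:degree}, and~\ref{thm:edges} are proved in Sections~\ref{sec:random}, \ref{sec:degree}, and~\ref{sec:edges}, respectively.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and have no loops or parallel edges.
We write $[n]:=\{1,\ldots,n\}$ and $q:=1-p$.
For a set $A$ of vertices, $N(A)$ is the set of vertices outside $A$ with a neighbor in $A$, and the \emph{volume} $\vol(A)$ is the sum of the degrees of the vertices in $A$.
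A sequence of events holds \emph{asymptotically almost surely} if its probability tends to $1$.

\subsection{Twin-width}\label{subsec:twin}

Two disjoint sets of vertices of a graph $G$ are \emph{mixed} if there are both an edge and a non-edge between them.
For a partition $\cP$ of $V(G)$ and a nonempty set $A\subseteq V(G)$, let $r(A,\cP)$ be the number of parts of $\cP$ that are disjoint from $A$ and mixed with $A$.
When $A\in\cP$, this number is the \emph{red-degree} of $A$.

A \emph{partial contraction sequence} of a set $V$ is a sequence $\cP_0,\ldots,\cP_h$ of partitions of $V$ in which $\cP_0$ consists of singletons and each later partition arises from the preceding one by merging two parts.
It is a \emph{contraction sequence} if $\cP_h=\{V\}$.
The \emph{twin-width} of $G$ is the least $d$ such that $V(G)$ has a contraction sequence in which all red-degrees are at most $d$.
This is the partition form of the definition in~\cite{tww1}.
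The twin-width of a graph is the largest twin-width of its components~\cite{tww1}.
The next lemma follows directly from the definitions.

\begin{LEM}\label{lem:basic}
Let $G$ be a graph and $\cP$ be a partition of $V(G)$.
\begin{enumerate}[(i)]
\item If $\cP'$ arises from $\cP$ by $j$ merges, then $r(A,\cP')\leq r(A,\cP)+j$ for every nonempty set $A$.
\item The red-degree of a part $A$ is at most $\vol(A)$. If $\abs A=1$, then it is also at most the number of parts with more than one vertex.
\item If $\cP_0,\ldots,\cP_h$ is a partial contraction sequence of $V(G)$ such that $\abs{\cP_h}\leq d+1$ and all red-degrees in $\cP_0,\ldots,\cP_{h-1}$ are at most $d$, then $\tww(G)\leq d$.\qed
\end{enumerate}
\end{LEM}

\subsection{Concentration}

\begin{LEM}[Chernoff bounds; see~{\cite[Theorems~2.1 and~2.8]{JLR}}]\label{lem:chernoff}
Let $Z$ be a sum of independent $\{0,1\}$-valued random variables, and let $\delta,\lambda>0$.
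Then $\Pr[Z\leq(1-\delta)\E Z]\leq\exp(-\delta^2\E Z/2)$.
If $\E Z\leq\mu$, then $\Pr[Z\geq\mu+\lambda]\leq\exp(-\lambda^2/(2\mu+\lambda))$.
\end{LEM}

Let $\cQ$ be a partition of a set of size $\abs Y$.
A \emph{random copy} of $\cQ$ on $Y$ is the partition of $Y$ obtained by pulling $\cQ$ back along a uniformly random bijection.

\begin{LEM}\label{lem:azuma}
Let $A$ be a set of vertices of a graph with $\abs{N(A)}\leq z$, where $z>0$.
On some pairwise disjoint vertex sets, all disjoint from $A$, place independent random copies of fixed partitions.
If $Z$ is the number of resulting parts that are mixed with $A$, then
\[
\Pr[Z\geq\E Z+\lambda]\leq\exp(-\lambda^2/(8z))\qquad\text{for all }\lambda>0 .
\]
\end{LEM}
\begin{proof}
Reveal the images of the vertices of $N(A)$ under the bijections, one vertex at a time.
These images determine $Z$, because the other vertices have no neighbors in $A$.
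The conditional distributions given two different outcomes of a step can be coupled so that they differ by a transposition, and a transposition changes $Z$ by at most $2$.
Hence the Doob martingale of $Z$ has at most $z$ steps, each of absolute value at most $2$, and Azuma's inequality~\cite[Theorem~2.25]{JLR} applies.
\end{proof}

\subsection{The probability of being mixed}

Part (i) of the following lemma is essentially contained in~\cite[Section~2]{ACHKO}.

\begin{LEM}\label{lem:w}
Let $0<p\leq1/2$.
\begin{enumerate}[(i)]
\item The sequence $w_p(k)$ is strictly increasing in $k$, and $w_p(k)/k$ is nonincreasing for $k\geq2$. In particular, $w_p(k)\leq kp$, and $w_p(k+k')\leq w_p(k)+w_p(k')$ for $k,k'\geq2$.
\item If $k\geq2$, then $w_p(k)\leq1-q^k\leq(1+p)w_p(k)$.
\item If $k\geq2$, then $w_p(k)$ is strictly increasing in $p$ and $w_p(k)/p$ is nonincreasing in $p$.
\item If $k\geq1$, $\eta\geq0$, $t\in[0,1]$, and $t\leq p+\eta$, then $w_t(k)\leq w_p(k)+k\eta$.
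\end{enumerate}
\end{LEM}
\begin{proof}
We have $w_p(1)=0$ and $w_p(k+1)-w_p(k)=pq(p^{k-1}+q^{k-1})$.
So for $k\geq2$, the number $w_p(k)$ is the sum of the first $k$ terms of the nonincreasing positive sequence $pq,\ pq,\ pq(p+q),\ pq(p^2+q^2),\ldots$, which gives (i).
For (ii), note that $p^k\leq p^2\leq p\cdot2pq\leq p\,w_p(k)$.
For $k\geq2$, the function $t\mapsto w_t(k)$ on $[0,1]$ is strictly concave, symmetric about $1/2$, zero at $0$, and $k$-Lipschitz. This gives (iii) and (iv).
\end{proof}

\section{A linear program for twin-width}\label{sec:lp}

Throughout this section, $0<p\leq1/2$.
Call an $L$-schedule on $X$ \emph{connected} if $\Pi_L=\{X\}$.
Such a schedule has $\abs X<L$, so the set $\mathcal T_L$ of connected $L$-schedules up to isomorphism is finite.
Every $L$-schedule is a disjoint union of connected ones, and its loads are the averages of their loads, weighted by the sizes of the ground sets.
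Conversely, every rational choice of weights is realized by some disjoint union.
Therefore $\tau_L(p)$ is the optimum of the following linear program in the variables $z$ and $x_T$ for $T\in\mathcal T_L$:
\begin{equation}\label{eq:lp}
\text{minimize }z\quad\text{subject to}\quad
\sum_Tx_T\,\ell_{p,k}(T)\leq z\ \ (2\leq k\leq L),\qquad\sum_Tx_T=1,\qquad x_T\geq0 .
\end{equation}
Clearly $\tau_L(p)$ is nondecreasing in $L$.

We can extend any $L$-schedule on $X$ by one step.
Starting from $\Pi_L$, merge two parts of size at most $L/2$ for as long as possible, and call the result $\Pi_{L+1}$.
Its parts have at most $L$ elements, and all but at most one have more than $L/2$ elements, so
\begin{equation}\label{eq:extend}
\abs{\Pi_{L+1}}\leq2\abs X/L+1 .
\end{equation}

\begin{LEM}\label{lem:finite}
For $2\leq k\leq L$, we have $\tau_L(p)\geq w_p(k(k-1))/(k-1)$.
If $L\geq6/\sqrt p$, then
\[
\tau(p)=\tau_L(p)\geq\sqrt p/3\geq2/L .
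\]
\end{LEM}
\begin{proof}
Every $B\in\Pi_k$ has $\abs B\leq k-1$, so Lemma~\ref{lem:w}(i) gives $w_p(k\abs B)\geq\abs B\,w_p(k(k-1))/(k-1)$.
Summing over $B$ proves the first claim.

Let $L\geq6/\sqrt p$ and $k:=\lceil p^{-1/2}\rceil+1\leq L$.
Then $k(k-1)\geq\max\{6,1/p\}$, so $w_p(k(k-1))\geq1-2^{-6}-e^{-1}>0.6$.
Since $k-1<1.8p^{-1/2}$, we obtain $\tau_L(p)\geq\sqrt p/3\geq2/L$.

Now let $L'>L$ and $\eps>0$.
Take an $L$-schedule with all loads at most $\tau_L(p)+\eps$.
By taking disjoint copies, we may assume that $\abs X\geq1/\eps$.
Extend it as above, and set $\Pi_k:=\Pi_{L+1}$ for $L<k\leq L'$.
By~\eqref{eq:extend}, the new loads are at most $2/L+\eps\leq\tau_L(p)+\eps$.
Hence $\tau_{L'}(p)=\tau_L(p)$.
\end{proof}

The next lemma compares the linear programs at different scales.

\begin{LEM}\label{lem:scale}
Let $t$ be a positive integer and $p':=p/t^2$.
Then $t\,\tau(p')\leq(1+p)\tau(p)$.
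If $p<1/16$, then also $(1-p)(1-4\sqrt p)\tau(p)\leq(1+p')\,t\,\tau(p')$.
\end{LEM}
\begin{proof}
Given an $L$-schedule $\Pi$ on $X$, define a $(tL)$-schedule $\Pi'$ on $X\times[t]$ as follows.
For $k\leq t$, let $\Pi'_k$ consist of singletons. Then $t\,\ell_{p',k}(\Pi')\leq tkp'\leq p\leq\ell_{p,2}(\Pi)$.
For $k>t$, let $j:=\lceil k/t\rceil$ and $\Pi'_k:=\{B\times[t]:B\in\Pi_j\}$. These parts have at most $t(j-1)<k$ elements.
By Bernoulli's inequality and Lemma~\ref{lem:w}(ii),
\[
w_{p'}(kt\abs B)\leq1-(1-p')^{t^2j\abs B}\leq1-q^{j\abs B}\leq(1+p)w_p(j\abs B),
\]
so $t\,\ell_{p',k}(\Pi')\leq(1+p)\ell_{p,j}(\Pi)$.
Taking the infimum over $\Pi$ and letting $L\to\infty$ proves the first inequality.

For the second, let $L\geq6/\sqrt p$ and let $\Pi'$ be a $(tL)$-schedule.
As its partitions are nested, we may assume that its ground set is $[n]$ and that all parts are intervals.
For $2\leq k\leq L$, put $k':=t(k-1)+1$, and obtain $\Pi_k$ by splitting every part of $\Pi'_{k'}$ into its residue classes modulo $t$.
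The new parts have at most $k-1$ elements, so $\Pi$ is an $L$-schedule.
Put $c:=k/((k-1)q)\geq1$.
By the concavity of $y\mapsto1-q^{ky}$ and the inequality $-\ln q\leq p/q$, the sum of $w_p(k\abs{B'})$ over the pieces $B'$ of a part $B\in\Pi'_{k'}$ is at most
\[
t\bigl(1-q^{k\abs B/t}\bigr)\leq t\bigl(1-e^{-cp'k'\abs B}\bigr)\leq tc\bigl(1-e^{-p'k'\abs B}\bigr)\leq tc(1+p')\,w_{p'}(k'\abs B).
\]
Thus $\ell_{p,k}(\Pi)\leq tc(1+p')\ell_{p',k'}(\Pi')$.

By Lemma~\ref{lem:finite}, some $k$ satisfies $\ell_{p,k}(\Pi)\geq\tau(p)\geq\sqrt p/3$.
Since $\ell_{p,k}(\Pi)\leq kp$, this $k$ exceeds $1/(4\sqrt p)$, and so $1/c\geq(1-p)(1-4\sqrt p)$.
Taking the infimum over $\Pi'$ finishes the proof.
\end{proof}

We can now establish the properties of $\tau$.

\thmtau*

\begin{proof}
Property (1) is Lemma~\ref{lem:finite} together with~\eqref{eq:lp}.

For (2), let $p<p'\leq1/2$.
Inserting an optimal solution of~\eqref{eq:lp} for one of these values into the program for the other, and using Lemma~\ref{lem:w}(iii), we get $\tau_L(p)<\tau_L(p')\leq(p'/p)\tau_L(p)$ for every $L$.
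By (1),
\begin{equation}\label{eq:cont}
\tau(p)<\tau(p')\leq(p'/p)\,\tau(p),
\end{equation}
which proves (2).

For (3), we first compute $\tau_4(p)$.
The second load is always $w_2=2pq$.
There are five connected $4$-schedules, and their third and fourth loads are
\[
(w_3,w_4),\qquad\Bigl(w_3,\frac{w_8}2\Bigr),\qquad\Bigl(w_3,\frac{w_{12}}3\Bigr),\qquad
u:=\Bigl(\frac{w_6}2,\frac{w_8}2\Bigr),\qquad v:=\Bigl(\frac{w_3+w_6}3,\frac{w_{12}}3\Bigr).
\]
By Lemma~\ref{lem:w}(i), each of the first three is coordinatewise at least $u$ or $v$. The same lemma gives $u_1\leq v_1$, $u_2\geq v_2$, and $u_1<u_2$.
For $p\geq1/6$ we have $w_3+w_6\geq w_{1/6}(3)+w_{1/6}(6)>1$, so $v_1>v_2$.
Hence, on the segment from $u$ to $v$, the larger coordinate is minimized where the two coordinates agree. Their common value there is
\[
\frac{u_2v_1-u_1v_2}{(u_2-u_1)+(v_1-v_2)}=\frac{(w_3+w_6)w_8-w_6w_{12}}{2w_3-w_6+3w_8-2w_{12}}.
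\]
So $\tau_4(p)$ is the maximum in (3), and $\tau_4(p)\geq\tau_4(1/6)=0.3449\ldots>1/3$.
In a disjoint union of the two schedules with loads $u$ and $v$, all parts of $\Pi_4$ are pairs or triples.
After doubling the union, we can merge the pairs two by two and use the result as $\Pi_k$ for every $k\geq5$.
All further loads are then at most $1/3$, so $\tau(p)=\tau_4(p)$.

For (4), fix $p$, and for $p''<p$ put $t:=\lfloor\sqrt{p/p''}\rfloor$.
By (2) and Lemma~\ref{lem:scale}, $\tau(p'')\leq\tau(p/t^2)\leq(1+p)\tau(p)/t$.
Thus
\[
\limsup_{p''\to0}\frac{\tau(p'')}{\sqrt{p''}}\leq(1+p)\frac{\tau(p)}{\sqrt p}
\]
for every $p$, and so $\kappa:=\lim_{p\to0}\tau(p)/\sqrt p$ exists and is finite.
Letting $t\to\infty$ in Lemma~\ref{lem:scale} gives
\begin{equation}\label{eq:kappa}
(1-p)(1-4\sqrt p)\,\tau(p)\leq\kappa\sqrt p\leq(1+p)\,\tau(p)\qquad\text{for }p<1/16 .
\end{equation}
Therefore $\tau(p)=\kappa\sqrt p+O(p)$.
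Lemma~\ref{lem:finite} with $k=\lceil p^{-1/2}\rceil$ gives $\kappa\geq1-e^{-1}>0.63$.

To bound $\kappa$ from above, let $c:=0.738$ and $n:=\lceil1/(c\sqrt p)\rceil$.
Let $\Pi_k$ be the partition of $[n]$ into $[\min\{k-1,n\}]$ and singletons.
For $k>n$, the $k$-th load is at most $1/n\leq c\sqrt p$.
For $k\leq n$ and $x:=k\sqrt p$, it is at most
\[
\frac{w_p(k(k-1))+(n-k+1)kp}n=\sqrt p\,\Bigl(c(1-e^{-x^2})+(1-cx)x+o(1)\Bigr),
\]
uniformly in $k$ as $p\to0$.
So $\kappa\leq c$, provided that $g(x):=x+e^{-x^2}/x\geq1/c$ for all $x>0$.
The function $g$ is convex, with $g(1)=1+1/e$, $-0.11<g'(1)=1-3/e<0$, and $g'(1.1)>0$.
Its minimum is therefore at least $1+1/e-0.011>1.356>1/c$. This proves (4).

For (5), fix $L\geq6/\sqrt{p_0}$.
The coefficients of~\eqref{eq:lp} are polynomials in $p$, and the optimum is attained at a vertex.
By Cramer's rule, there are finitely many rational functions such that $\tau$ agrees with one of them at each point of $[p_0,1/2]$.
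Two distinct rational functions agree at only finitely many points, so the first assertion follows from the continuity of $\tau$.
If $\tau$ were analytic on some interval $(0,p_1)$, then it would equal a single rational function there.
This is impossible because $\tau(p)\sim\kappa\sqrt p$ as $p\to0$.
\end{proof}

We close this section by turning an optimal solution of~\eqref{eq:lp} into a partial contraction sequence.

\begin{LEM}\label{lem:template}
Let $L:=\lceil6/\sqrt p\rceil$.
For every positive integer $n$, there is a partial contraction sequence $\cP_0,\ldots,\cP_h$ of $[n]$ such that all parts have at most $L$ elements, $\abs{\cP_h}\leq\tau(p)n+1$, and
\[
\sum_{B\in\cP_i}w_p(a_i\abs B)\leq\tau(p)n+\frac{343}{\sqrt p}\qquad\text{for }0\leq i<h,
\]
where $a_i$ is the largest size of a part of $\cP_{i+1}$.
\end{LEM}
\begin{proof}
Apart from nonnegativity, the program~\eqref{eq:lp} has $L$ constraints. So it has an optimal solution in which at most $L$ of the $x_T$ are positive.
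Let $\abs T<L$ denote the size of the ground set of $T$.
Place $\lfloor x_Tn/\abs T\rfloor$ copies of each $T$ on disjoint subsets of $[n]$, and leave the remaining elements, of which there are fewer than $L^2$, as singletons.
Since $L\leq7/\sqrt p$, the resulting $L$-schedule satisfies
\[
\sum_{B\in\Pi_k}w_p(k\abs B)\leq\tau(p)n+L^2\cdot Lp\leq\tau(p)n+343/\sqrt p\qquad\text{for }2\leq k\leq L.
\]
Extend it by $\Pi_{L+1}$. By~\eqref{eq:extend} and Lemma~\ref{lem:finite}, $\abs{\Pi_{L+1}}\leq\tau(p)n+1$.

For $k=2,\ldots,L$, pass from $\Pi_k$ to $\Pi_{k+1}$ by single merges.
If the merge from $\cP_i$ to $\cP_{i+1}$ occurs in the $k$-th of these stretches, then $a_i\leq k$ and $\Pi_k$ refines $\cP_i$.
By Lemma~\ref{lem:w}(i),
\[
\sum_{B\in\cP_i}w_p(a_i\abs B)\leq\sum_{B\in\cP_i}w_p(k\abs B)\leq\sum_{B\in\Pi_k}w_p(k\abs B).\qedhere
\]
\end{proof}

\section{Twin-width and random graphs}\label{sec:random}

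The upper bound in Theorem~\ref{thm:random} follows quickly from Lemma~\ref{lem:template}.
The difficulty in the lower bound is that a contraction sequence may depend on the graph, so individual parts can have atypically small red-degree.
We therefore wait until many vertices lie in parts of size at least $k$, since these parts cannot all be atypical.
Undoing the merges that created them then produces a schedule.

\thmrandom*

\begin{proof}
Write $G:=G(n,p)$, $\tau:=\tau(p)$, $L:=\lceil6/\sqrt p\rceil\leq7/\sqrt p$, and $\delta:=(\ln n/(np))^{1/3}\leq1$.
We take $C:=24000$, assume that $n$ is large, and repeatedly use $\tau\geq\sqrt p/3$.

\medskip\noindent\emph{Upper bound.}
Let $\cP_0,\ldots,\cP_h$ be given by Lemma~\ref{lem:template}.
For $i<h$ and $A\in\cP_i$, the red-degree $r(A,\cP_i)$ is a sum of independent $\{0,1\}$-valued random variables. Its mean is at most
\[
\tau n+\frac{343}{\sqrt p}\leq\Bigl(1+\frac{1029}{np}\Bigr)\tau n\leq(1+\delta)\tau n .
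\]
By Lemma~\ref{lem:chernoff}, it exceeds $(1+2\delta)\tau n$ with probability at most $\exp(-\delta^2\tau n/5)\leq\exp(-n^{1/3}/15)$.
There are at most $n^2$ pairs $(i,A)$.
By the union bound and Lemma~\ref{lem:basic}(iii), $\tww(G)\leq(1+2\delta)\tau n$ asymptotically almost surely.

\medskip\noindent\emph{Lower bound.}
We may assume that $\delta\leq1/C$, since otherwise there is nothing to prove.
Put
\[
g:=\lceil36\,\delta n\sqrt p\,\rceil\qquad\text{and}\qquad M:=2Lg .
\]
As $\delta n\sqrt p\geq\sqrt n$, we have $g+1\leq38\delta n\sqrt p$.
It follows that $L\leq M\leq532\delta n\leq n$ and
\begin{equation}\label{eq:loss}
(M+2L)Lp=2(g+1)L^2p\leq3724\,\delta n\sqrt p\leq12000\,\delta\tau n\leq\tau n/2 .
\end{equation}
We claim that, asymptotically almost surely, $G$ has the following property.
\begin{itemize}
\item[$(*)$] Let $A_1,\ldots,A_g$ be sets of a common size $k$, and let $\cB$ be a family of sets, where all these sets are nonempty and pairwise disjoint. If $\mu:=\sum_{B\in\cB}w_p(k\abs B)\geq\tau n/2$, then some $A_i$ is mixed with at least $(1-\delta)\mu$ members of $\cB$.
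\end{itemize}
Indeed, fix such sets.
The events that $A_i$ and $B$ are mixed, for $i\in[g]$ and $B\in\cB$, depend on disjoint sets of vertex pairs. So they are independent, and the expected number that occur is $g\mu\geq6\delta n^2p$.
By Lemma~\ref{lem:chernoff}, the conclusion of $(*)$ fails with probability at most $\exp(-3\delta^3n^2p)=n^{-3n}$.
The sets can be chosen in at most $(2n+1)^n\leq n^{2n}$ ways, which proves the claim.

Suppose that $G$ satisfies $(*)$, and let $\cP_0,\ldots,\cP_{n-1}$ be any contraction sequence of $V(G)$.
For $2\leq k\leq L$, let $j_k$ be the first index at which the parts of size at least $k$ cover at least $M$ vertices.
These indices exist, and $j_2\leq\cdots\leq j_L$.
One merge increases the number of covered vertices by at most $2(k-1)$. So the parts of $\cP_{j_k}$ of size at least $k$ cover fewer than $M+2L$ vertices.

Let $\mathcal F_k$ be the family of all sets of size less than $k$ that occur as a part in one of $\cP_0,\ldots,\cP_{j_k}$.
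Any two of its members are nested or disjoint, and it contains all singletons.
Its maximal members therefore form a partition $\Pi_k$ of $V(G)$.
Since $\mathcal F_k\subseteq\mathcal F_{k+1}$, the sequence $(\Pi_2,\ldots,\Pi_L)$ is an $L$-schedule.
By Lemma~\ref{lem:finite}, there is $k$ such that
\[
\sum_{B\in\Pi_k}w_p(k\abs B)\geq\tau n .
\]

Fix this $k$, and let $\cB$ be the set of parts of $\cP_{j_k}$ of size less than $k$.
Every member of $\mathcal F_k$ lies in a part of $\cP_{j_k}$, so $\cB\subseteq\Pi_k$, and the other parts of $\Pi_k$ cover fewer than $M+2L$ vertices.
Since $w_p(k\abs B)\leq Lp\abs B$, inequality~\eqref{eq:loss} gives
\[
\mu:=\sum_{B\in\cB}w_p(k\abs B)\geq(1-12000\delta)\tau n\geq\tau n/2 .
\]
A set of size $y\geq k$ contains at least $y/(2k)$ disjoint $k$-element subsets, and $M/(2k)\geq g$.
Hence there are disjoint $k$-element sets $A_1,\ldots,A_g$, each contained in a part of $\cP_{j_k}$ outside $\cB$.
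By $(*)$, some $A_i$ is mixed with at least $(1-\delta)\mu$ members of $\cB$.
The part containing $A_i$ is mixed with all of these, so its red-degree is at least $(1-\delta)\mu\geq(1-C\delta)\tau n$.
\end{proof}

\section{Twin-width versus the maximum degree}\label{sec:degree}

If the maximum degree is $o(n)$, it suffices to apply the sequence from Lemma~\ref{lem:template} after permuting the vertices at random.
In a dense graph, randomly chosen parts behave well only on average.
We deal with this by first dividing the vertices into blocks in which \emph{every} small subset behaves well.

For nonempty sets $A$ and $U$ of vertices, not necessarily disjoint, let $\alpha(A,U)$ be the proportion of vertices of $U$ adjacent to all vertices of $A$. Let $\beta(A,U)$ be the proportion adjacent to none of them.
A set $Y$ is \emph{$(L,\eta)$-homogeneous for $U$ with density $t\in[0,1]$} if every nonempty $A\subseteq Y$ with $\abs A\leq L$ satisfies
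\[
\alpha(A,U)\geq t^{\abs A}-\eta\qquad\text{and}\qquad\beta(A,U)\geq(1-t)^{\abs A}-\eta .
\]
Every singleton $\{v\}$ is homogeneous with density $\alpha(\{v\},U)$.
In general, taking $A=\{v\}$ gives
\begin{equation}\label{eq:density}
t\abs U\leq\abs{N(v)\cap U}+\eta\abs U\qquad\text{for every }v\in Y .
\end{equation}

\begin{LEM}\label{lem:ramsey}
For all positive integers $L,s,c$ and every $\eta>0$, there is $R$ with the following property.
If $U_1,\ldots,U_c$ are nonempty sets of vertices of a graph, then every set $Z$ of vertices contains disjoint $s$-element sets that cover all but fewer than $R$ vertices of $Z$, each of which is $(L,\eta)$-homogeneous for every $U_j$.
The density may depend on the set and on $j$.
\end{LEM}
\begin{proof}
It suffices to find one such set whenever $\abs Z\geq R$.
Color each nonempty $A\subseteq Z$ with $\abs A\leq L$ by the list of all the integers $\lfloor2\alpha(A,U_j)/\eta\rfloor$ and $\lfloor2\beta(A,U_j)/\eta\rfloor$.
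The number of colors is bounded in terms of $c$ and $\eta$.
If $R$ is large enough, then Ramsey's theorem~\cite{Ramsey}, applied for each of the sizes $1,\ldots,L$, gives a set $Y\subseteq Z$ with $\abs Y\geq\max\{s,L,2L^2/\eta\}$ in which the color of a subset depends only on its size.

Fix $j$. For $u\in U_j$, let $f(u)$ be the proportion of vertices of $Y$ adjacent to $u$, and let $t$ be the average of $f$ over $U_j$.
Let $A$ be a uniformly random $a$-element subset of $Y$, where $a\leq L$.
A sample of $a$ elements with replacement has a repetition with probability at most $a^2/\abs Y\leq\eta/2$.
Hence, by convexity,
\[
\E\,\alpha(A,U_j)\geq\frac1{\abs{U_j}}\sum_{u\in U_j}f(u)^a-\frac\eta2\geq t^a-\frac\eta2 .
\]
Any two possible values of $\alpha(A,U_j)$ differ by less than $\eta/2$, so all of them are at least $t^a-\eta$.
The same argument with $1-f$ applies to $\beta$.
Thus $Y$ is homogeneous for every $U_j$, and so is each of its $s$-element subsets.
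\end{proof}

\begin{LEM}\label{lem:expect}
Let $A$ be a nonempty set of at most $L$ vertices, contained in a set that is $(L,\eta)$-homogeneous for $U$ with density $t$.
\begin{enumerate}[(i)]
\item At most $(w_t(\abs A)+2\eta)\abs U$ singletons in $U\setminus A$ are mixed with $A$.
\item Let $\cQ$ be a partition of $[s]$ into parts of size at most $L$. Place a random copy of $\cQ$ on each of some disjoint $s$-element subsets $Y_1,\ldots,Y_e$ of $U\setminus A$. Then the expected number of resulting parts that are mixed with $A$ is at most
\[
\frac{\abs U}s\sum_{B\in\cQ}w_t(\abs A\abs B)+\Bigl(2\eta+\frac Ls\Bigr)\abs U .
\]
\end{enumerate}
\end{LEM}
\begin{proof}
For a positive integer $b$ and a nonempty set $W$, let $f_b(W):=1-\alpha(A,W)^b-\beta(A,W)^b\geq0$.
The function $y\mapsto y^b$ is increasing and $b$-Lipschitz on $[0,1]$, so
\[
f_b(U)\leq w_t(\abs Ab)+2b\eta .
\]
The case $b=1$ gives (i).

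By comparison with sampling with replacement, a uniformly random $b$-element subset of $Y_i$ is mixed with $A$ with probability at most $f_b(Y_i)+b^2/s$.
Apply Jensen's inequality to the partition of $U$ into $Y_1,\ldots,Y_e$ and the remainder, and discard the nonnegative term of the remainder. This gives $\sum_isf_b(Y_i)\leq\abs Uf_b(U)$.
Since $e\leq\abs U/s$, the expectation in (ii) is at most
\[
\frac{\abs U}s\sum_{B\in\cQ}\Bigl(w_t(\abs A\abs B)+2\abs B\eta+\frac{\abs B^2}s\Bigr).
\]
Finally, $\sum_B\abs B=s$ and $\sum_B\abs B^2\leq Ls$.
\end{proof}

We are ready for the extremal result.

\thmdegree*

\begin{proof}
It suffices to prove the upper bound with $1+O(\eps)$ in place of $1+\eps$, for $\eps\leq1/4$ and with an absolute implied constant.
Write $p:=\Delta/n$, $\tau:=\tau(p)$, and $p_0:=(\eps/7)^2$.
We take $\Delta_0$, and hence $n$, large in terms of $\eps$.

\medskip\noindent\emph{Case 1: $p\leq p_0$.}
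Let $L$ and $\cP_0,\ldots,\cP_h$ be as in Lemma~\ref{lem:template}, and transfer the sequence to $V(G)$ by one uniformly random bijection.
Note that $Lp\leq7\sqrt p\leq\eps$, $L/n\leq7/\Delta$, and $343/\sqrt p\leq1029\tau n/\Delta\leq\eps\tau n$.

Fix $i<h$ and a part of $\cP_i$, and condition on the corresponding set $A\subseteq V(G)$. Put $a:=\abs A$.
The other parts form a random copy of a fixed partition on $V(G)\setminus A$, and $\abs{N(A)}\leq a\Delta\leq7n\sqrt p$.
One of them, of size $b\leq L$, meets $N(A)$ with probability at most $1-(1-y)^b$, where
\[
y:=\frac{a\Delta}{n-2L}\leq(1+\eps)ap\leq(1+\eps)^2(1-q^a).
\]
Here we used $1-q^a\geq ap/(1+ap)$ and $ap\leq\eps$, which also shows that $y<1$.
The function $y\mapsto1-(1-y)^b$ is increasing and concave on $[0,1]$ and vanishes at $0$.
So if $ab\geq2$, then this part is mixed with $A$ with probability at most
\[
(1+\eps)^2(1-q^{ab})\leq(1+\eps)^3w_p(ab),
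\]
by Lemma~\ref{lem:w}(ii). If $ab=1$, then it is never mixed with $A$.

By Lemma~\ref{lem:template}, the expected red-degree of $A$ is at most $(1+\eps)^4\tau n$.
By Lemma~\ref{lem:azuma}, the red-degree exceeds this by $\eps\tau n$ with probability at most
\[
\exp(-\eps^2n\sqrt p/504)\leq\exp(-\eps^2\sqrt n/504).
\]
A union bound over at most $n^2$ choices of $i$ and a part, together with Lemma~\ref{lem:basic}(iii), completes this case.

\medskip\noindent\emph{Case 2: $p>p_0$.}
Let
\[
L:=\lceil6/\sqrt{p_0}\rceil,\qquad\gamma:=\eps\sqrt{p_0}/3,\qquad\eta:=\gamma/L,\qquad s:=\lceil343/(\gamma\sqrt{p_0})\rceil .
\]
These numbers depend only on $\eps$, and they satisfy $\gamma\leq\eps\tau$ and $L/s\leq\gamma$.
By Lemma~\ref{lem:ramsey}, all but fewer than $R$ vertices can be divided into $s$-element \emph{blocks} that are $(L,\eta)$-homogeneous for $V(G)$, where $R$ depends only on $\eps$.

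Apply Lemma~\ref{lem:template} to $p$ and the set $[s]$, obtaining $\cP_0,\ldots,\cP_h$ and $a_0,\ldots,a_{h-1}\leq L$.
Transfer this sequence to each block by an independent uniformly random bijection.
Let $\cQ_i$ be the partition of $V(G)$ consisting of the copies of $\cP_i$ on all blocks and of singletons elsewhere.

Fix $i<h$ and a nonempty set $A$ with $\abs A\leq a_i$ that is either a subset of a block or a singleton outside the blocks.
Then $A$ lies in a set that is homogeneous for $V(G)$, whose density $t$ is at most $p+\eta$ by~\eqref{eq:density}.
By Lemmas~\ref{lem:expect}(ii), \ref{lem:w}(iv), and~\ref{lem:template}, the expected number of parts of $\cQ_i$ that are mixed with $A$ and lie in blocks disjoint from $A$ is at most
\[
\frac ns\Bigl(\tau s+\frac{343}{\sqrt{p_0}}+L\eta s\Bigr)+\Bigl(2\eta+\frac Ls\Bigr)n\leq\tau n+5\gamma n .
\]
The remaining parts number at most $s+R\leq\gamma n$.
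By Lemma~\ref{lem:azuma}, $r(A,\cQ_i)\leq\tau n+7\gamma n$ with probability at least $1-\exp(-\gamma^2n/8)$.
There are at most $s2^sn$ pairs $(i,A)$, so some choice of the bijections gives this bound for all of them.

Pass from $\cQ_i$ to $\cQ_{i+1}$ by making the required merge in one block after another. This takes at most $n/s\leq\gamma n$ merges.
Every part that appears in this process is one of the sets $A$ considered for this $i$.
By Lemma~\ref{lem:basic}(i), all red-degrees are at most $\tau n+8\gamma n\leq(1+8\eps)\tau n$.
Finally, $\abs{\cQ_h}\leq(n/s)(\tau s+1)+R\leq(1+2\eps)\tau n$, so Lemma~\ref{lem:basic}(iii) applies.

\medskip\noindent\emph{Sharpness.}
Suppose that $\Delta/\ln n\to\infty$, and let $p':=(1-\eps)\Delta/n$ for a fixed $\eps\in(0,1)$.
By Lemma~\ref{lem:chernoff}, $G(n,p')$ has maximum degree at most $\Delta$ asymptotically almost surely.
By Theorem~\ref{thm:random} and~\eqref{eq:cont}, its twin-width is asymptotically almost surely at least $(1-\eps-o(1))\tau(\Delta/n)n$.
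\end{proof}

\section{Twin-width versus the number of edges}\label{sec:edges}

We need one more estimate on the probability of being mixed.

\begin{LEM}\label{lem:sqrt}
For $t\in[0,1]$ and a positive integer $k$, we have $w_t(k)\leq\sqrt{kt/2}$.
If $k\geq4$, then even $1-(1-t)^k\leq\sqrt{kt/2}$.
\end{LEM}
\begin{proof}
The case $k=1$ is trivial.
For $k\in\{2,3\}$, we have $w_t(k)^2=k^2t^2(1-t)^2\leq4k^2t/27\leq kt/2$.

Let $k\geq4$ and $y:=\sqrt{kt/2}$. We may assume that $y\leq1$.
Bernoulli's inequality gives $(1-t)^{k/4}\geq1-y^2/2$, so
\[
1-(1-t)^k\leq1-(1-y^2/2)^4=yF(y),\qquad\text{where }F(y):=2y-\tfrac32y^3+\tfrac12y^5-\tfrac1{16}y^7 .
\]
On $[0,1]$, we have $F''(y)=-y(9-10y^2+\frac{21}8y^4)\leq0$.
Since $F(0.8)<0.983$ and $0<F'(0.8)<0.03$, it follows that $F<1$ on $[0,1]$.
\end{proof}

We outline the proof of the upper bound in Theorem~\ref{thm:edges}. Put $D:=\sqrt{2m}$.
We divide the vertices of similar degree into groups of volume about $D$ or more, so that there are at most about $D$ groups.
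After at most one vertex is put aside, each group has volume at most $D$ and can be contracted safely.
We then add the remaining vertices to their groups in increasing order of volume.
When a group of volume $K$ is completed, there are at most about $N=2D^2/K$ parts.
Lemma~\ref{lem:sqrt} then bounds its red-degree by about $\sqrt{NK/2}=D$.

\thmedges*

\begin{proof}
For the lower bound, Theorem~\ref{thm:tau}(3) gives $\tau(1/5)=0.38114\ldots$, so $\tau(1/5)\sqrt{10}>1.2052$.
Let $n:=\lfloor(1-\eps)\sqrt{10m}\rfloor$ for a sufficiently small fixed $\eps>0$.
By Lemma~\ref{lem:chernoff} and Theorem~\ref{thm:random}, asymptotically almost surely $G(n,1/5)$ has at most $m$ edges and twin-width greater than $1.205\sqrt m$.
Adding components isomorphic to $K_2$ brings the number of edges to exactly $m$.

For the upper bound, fix an integer $L\geq4$, and put $\eps:=1/L$, $\eta:=\eps^3$, and $s:=L^3$.
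Let $G$ have $m$ edges and, without loss of generality, no isolated vertices. Put $D:=\sqrt{2m}$, so that $\vol(V(G))=D^2$.
We show that $\tww(G)\leq(1+O(\eps))D$ for large $m$.
Constants in $O(\cdot)$ are absolute, while $o(\cdot)$ refers to $m\to\infty$ with $\eps$ fixed.

\medskip\noindent\emph{Classes, blocks, and groups.}
Let $H$ be the set of vertices of degree greater than $D$.
For $i\geq0$, let
\[
x_i:=D(1+\eps)^{-i},\qquad b_i:=\lfloor D/x_i\rfloor,\qquad V_i:=\{v:x_{i+1}<\deg(v)\leq x_i\}.
\]
We call the nonempty sets $V_i$ \emph{classes}. There are $O(\eps^{-1}\ln D)$ of them.
A class $V_i$ is \emph{light} if $b_i\geq L$, and \emph{medium} otherwise.
Put $g_i:=b_i$ for a light class and $g_i:=b_i+1\leq L$ for a medium class.

Let $\mathcal U$ consist of the medium classes and, if it is nonempty, $H$. Let $W$ be the union of these sets.
The size of $\mathcal U$ is bounded in terms of $\eps$.
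Every vertex of $W$ has degree at least $\eps D/2$, so $\abs W\leq2D/\eps$.

Divide each class $V_i$ into \emph{blocks} of size $sg_i$ and a remainder, as follows.
For a light class, take as many blocks as possible, and split the remainder into at most $s$ \emph{spare sets} of size at most $b_i$.
For a medium class, use Lemma~\ref{lem:ramsey} to choose blocks that are $(L,\eta)$-homogeneous for every $U\in\mathcal U$. The remainder has fewer than $R$ vertices, with $R$ depending only on $\eps$, and each of them forms a spare set by itself.
In total there are $o(D)$ spare sets, each of volume at most $D$.

Choose independently for each block in $V_i$ a uniformly random bijection onto $[s]\times[g_i]$.
The preimage of $\{j\}\times[g_i]$ is the \emph{$j$-th group} of the block, and the preimage of $\{j\}\times[b_i]$ is the \emph{core} of that group.
Thus a light group equals its core, while a medium group has one further vertex.
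Every core has volume at most $b_ix_i\leq D$.

For a medium class $V_i$, put $K_i:=g_ix_i\in(D,2D]$. Its groups have volume between $K_i/(1+\eps)$ and $K_i$.
A group in a light class $V_i$ has volume at least $b_ix_i/(1+\eps)\geq D/(1+\eps)^2$, since $b_i\geq1/\eps$.
Hence
\begin{equation}\label{eq:groups}
\abs H+(\text{number of groups})\leq(1+\eps)^2D .
\end{equation}

\medskip\noindent\emph{The contraction sequence.}
In the first phase, merge each core and each spare set into one part, by growing a single part one vertex at a time.
In the second phase, treat the medium classes in nondecreasing order of $K_i$, using $s$ \emph{rounds} for each class.
In the $j$-th round, we \emph{complete} the $j$-th group of every block of the class by merging its core with its remaining vertex.
By~\eqref{eq:groups}, a round has at most $(1+\eps)^2D/s\leq\eps D$ merges, and at most $(1+\eps)^2D+o(D)$ parts remain after the second phase.
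By Lemma~\ref{lem:basic}(iii), it suffices to bound the red-degrees during the two phases.

At all times, each group and each spare set contains at most one part with more than one vertex.
By Lemma~\ref{lem:basic}(ii), singletons therefore have red-degree at most $(1+\eps)^2D+o(D)$, and parts contained in a core or a spare set have red-degree at most $D$.
Only the completed medium groups remain to be considered.

\medskip\noindent\emph{Completed groups.}
Fix a round, say for the class $V_i$, and put $K:=K_i$.
Let $\cP$ be the partition at the start of the round, and let $N$ be the number of its parts that are not spare sets. The number $N$ does not depend on the random choices.
Each vertex of $H$, each light group, and each completed medium group forms one part of volume at least $D/(1+\eps)^2\geq K/(2(1+\eps)^2)$.
Every other group has volume at least $K/(1+\eps)$ and consists of two parts.
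It follows that
\begin{equation}\label{eq:N}
N\leq2(1+\eps)^2D^2/K .
\end{equation}

Let $A$ be any fixed $g_j$-element subset of a block of a medium class $V_j$ with $K_j\leq K$. Then $\abs A\leq L$ and $\vol(A)\leq K$.
Every medium group that has been completed by the end of this round is a set of this kind.
For $U\in\mathcal U$, let $t_U$ be the density for $U$ of the block containing $A$.
Put $\theta:=D/(2K)$ and $\rho:=K/(4D)$. Both are at most $1/2$, and the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
\sqrt{u/2}\leq\theta u+\rho\qquad\text{for all }u\geq0 .
\end{equation}
We bound the expectation of $r(A,\cP)$.
The spare sets and the block containing $A$ contribute $o(D)$, and we disregard them below.

First let $U\in\mathcal U$, and let $N_U$ be the number of parts of $\cP$ in $U$ that are not spare sets.
If $U$ is a medium class, then $\cP$ induces on its blocks independent random copies of one fixed partition $\cQ$ of a set of some size $s'\geq s$, and $\abs U\abs\cQ/s'\leq N_U+R$.
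By Lemma~\ref{lem:sqrt} and~\eqref{eq:amgm}, $w_{t_U}(k)\leq\theta kt_U+\rho$ for all $k$.
So, by Lemma~\ref{lem:expect}(ii), the expected contribution of $U$ is at most
\[
\theta\abs A\,t_U\abs U+\rho(N_U+R)+(2\eta+L/s)\abs U .
\]
The same bound holds for $U=H$ by Lemma~\ref{lem:expect}(i).
The last terms add up to at most $3\eps^2\abs W\leq6\eps D$.

Next let $Y$ be a block of a light class, with $s$ groups of size $b\geq4$. Put $z_Y:=\abs{N(A)\cap Y}$ and $u:=z_Y/(s-1)$.
If $u\leq b$, then a given group of $Y$ meets $N(A)$ with probability at most $1-(1-u/b)^b$, which is at most $\sqrt{u/2}$ by Lemma~\ref{lem:sqrt}.
If $u>b$, then the bound $\sqrt{u/2}$ holds trivially.
By~\eqref{eq:amgm}, the expected contribution of $Y$ is at most $(1+\eps)\theta z_Y+\rho s$.

Summing~\eqref{eq:density} over $v\in A$ and $U\in\mathcal U$, we obtain
\[
\abs A\sum_{U\in\mathcal U}t_U\abs U+\sum_Yz_Y
\leq\sum_{v\in A}\bigl(\abs{N(v)\cap W}+\eta\abs W+\abs{N(v)\setminus W}\bigr)
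\leq K+2\eps D .
\]
Combining these estimates with~\eqref{eq:N} gives
\[
\E\,r(A,\cP)\leq(1+\eps)\theta(K+2\eps D)+\rho N+6\eps D+o(D)\leq(1+O(\eps))D,
\]
because $\theta K=D/2$ and $\rho N\leq(1+\eps)^2D/2$.

Since $\abs{N(A)}\leq2D$, Lemma~\ref{lem:azuma} shows that the contribution of the blocks disjoint from $A$ exceeds its mean by $\eps D$ with probability at most $\exp(-\eps^2D/16)$.
The number of rounds is bounded in terms of $\eps$, and the number of sets $A$ is at most $2^{sL}\abs W$.
Hence, for large $m$, some choice of the bijections satisfies $r(A,\cP)\leq(1+O(\eps))D$ for all rounds and all such $A$.
By Lemma~\ref{lem:basic}(i), the merges within a round add at most $\eps D$ to this bound.
Thus all red-degrees are at most $(1+O(\eps))D$.
As $L$ can be arbitrarily large, the theorem follows.
\end{proof}

\end{document}
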